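\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textwidth=6.25in,textheight=9in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crk}{cr}
\DeclareMathOperator{\col}{col}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\concat}{\mathbin{{}^\frown}}
\newcommand{\COP}{\mathrm{COP}}
\newcommand{\stat}{\mathrm{stat}}
\newcommand{\X}{\mathfrak X}
\newcommand{\A}{\mathfrak A}

\title[Indiscernible extraction and ineffability]{Indiscernible extraction for arbitrary theories: a classification by ineffability}
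\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hanson and Watson proved indiscernible extraction theorems for theories with bounded $k$-splitting. We treat all complete first-order theories. Using a hierarchy of forbidden configurations, we give each theory $T$ a rank $r\leq\infty$. We then show that an inaccessible $\kappa>|T|$ is $r$-ineffable (ineffably Ramsey, if $r=\infty$) exactly when every $\kappa$-sequence of countable tuples has a stationary subsequence whose tails are indiscernible over all earlier terms. For NIP theories, ordinary indiscernibility yields the same classification. We also extend Watson's ZFC and weak compactness theorems to all theories of finite rank, a strictly larger class.
\end{abstract}
\maketitle

\section*{Introduction}

If $T$ is stable and $\lambda^{|T|}=\lambda$, every sequence of length $\lambda^+$ in a model of $T$ has an indiscernible subsequence of the same length \cite{ShelahClassification}. Stability now has several higher-arity relatives, among them $\mathrm{NIP}_k$ \cite{ShelahStrong}, $\mathrm{NFOP}_k$ \cite{TW,ACT} and bounded $k$-splitting \cite{Hanson}. Hanson introduced the last of these as a setting for indiscernible extraction.

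Write $\kappa\to(\delta)_{T,\gamma,B}$ when every $\kappa$-sequence of $\gamma$-tuples has a $B$-indiscernible subsequence of order type $\delta$. Hanson obtained $\kappa\to(\kappa)_{T,\gamma,B}$ from bounded $k$-splitting at $k$-ineffable cardinals. Watson \cite{Watson} improved this as follows.

\begin{theorem}[Watson]\label{thm:watson}
Let $T$ have bounded $k$-splitting. Then $\kappa\to(\kappa)_{T,\gamma,B}$ for every weakly compact $\kappa>|T|+|B|+|\gamma|$. Also $\beth_{k-1}(\lambda)^+\to(\lambda^++(k-1))_{T,n,B}$ for finite $n$ and infinite $\lambda=\lambda^{|T|}\geq|B|$.
\end{theorem}

At the other extreme, Kaplan and Shelah \cite{KSfew} built NIP theories in which indiscernibles are as hard to find as homogeneous sets for colorings of all finite subsets. Shelah has asked which theories behave better \cite[Question 1.43]{ShelahDreams}, and Hanson asked whether large cardinals are really involved. Behind both questions is the problem of determining, for each theory, how much partition strength indiscernible extraction requires. We solve this problem for the following stationary form of extraction.

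Given $(a_\alpha)_{\alpha<\kappa}$, call $S\subseteq\kappa$ \emph{good over $B$} if, for every $\alpha\in S$, the tail $(a_\beta)_{\beta\in S\setminus\alpha}$ is indiscernible over $Ba_{<\alpha}$. Write $\kappa\Rightarrow(\stat)_{T,\gamma,B}$ when every $\kappa$-sequence of $\gamma$-tuples has a stationary set that is good over $B$. In Section~1 we define the \emph{coherent order properties} $\COP_1,\COP_2,\ldots$, the first of which is equivalent to the usual order property. The \emph{coherence rank} $\crk(T)\in\{0,1,\ldots,\infty\}$ counts how many of them $T$ has. Our main result says that this syntactic hierarchy matches Baumgartner's hierarchy of ineffable cardinals level by level. Here $0$-ineffable means inaccessible, and $\infty$-ineffable means ineffably Ramsey.

\begin{theorem}\label{thm:main}
Let $T$ be any complete theory and let $\kappa>|T|$ be inaccessible. The following are equivalent.
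\begin{enumerate}
\item $\kappa$ is $\crk(T)$-ineffable.
\item $\kappa\Rightarrow(\stat)_{T,\gamma,B}$ whenever $|\gamma|+|B|<\kappa$.
\item $\kappa\Rightarrow(\stat)_{T,\omega,\varnothing}$.
\end{enumerate}
If $T$ is NIP, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item Every $\kappa$-sequence of $\omega$-tuples has an indiscernible subsequence with a stationary set of indices.
\end{enumerate}
\end{theorem}

Every value of the rank occurs, so this is a complete list of the large cardinal properties that arise. The list has a gap. For a given theory, either some finite degree of ineffability suffices, a hypothesis that relativizes to $L$, or $\kappa$ must be Ramsey.

The rank also has consequences without large cardinals. We prove that the conclusions of Theorem~\ref{thm:watson} hold whenever $\crk(T)\leq k-1$, and that bounded $k$-splitting implies this inequality. The converse fails badly: symplectic spaces over algebraically closed fields have rank $1$ and have unbounded $k$-splitting for every $k$.

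Two questions remain open. We do not know whether (4) implies (1) outside NIP. Nor do we know whether $\kappa\to(\kappa)_{T,\omega,\varnothing}$ can hold at a non-Ramsey cardinal when the rank is infinite.

Several ingredients come from earlier work. Our configuration restricts a form of the functional order property \cite{ACT} to sets resembling the diagonal indiscernibles of Paris and Harrington \cite{PH}. Iterated trees drive the counterexamples in \cite{KSexamples,KSfew}. We use Erd\H{o}s--Rado ramification as Watson does, and Lemma~\ref{lem:press} adapts Shelah's argument with local ranks and Fodor's lemma. The main new step is Lemma~\ref{lem:lift}, which builds a whole tree of configurations from information along one branch.

\medskip
\noindent\textbf{AI statement.}\quad This paper was written by an AI system.

\section{Preliminaries}

We work in a monster model of a complete theory $T$, and $|T|$ is the number of formulas. Finite subsets of a linear order are identified with increasing tuples. We write $w<v$ when all of $w$ lies below all of $v$, and $u\res j$ for the first $j$ elements of $u$. The concatenation of the $a_i$ for $i\in u$ is $a_u$. A sequence is \emph{$r$-end-homogeneous over $B$} if $a_u\equiv_{Ba_{<\alpha}}a_v$ whenever $|u|=|v|=r$ and $\alpha\leq\min(u\cup v)$. For $r=0$ this is no condition.

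\begin{definition}
Let $F$ be a function on a family of nonempty finite subsets of $\kappa$. It is \emph{regressive} if always $F(u)\subseteq\min u$. A set $H$ is \emph{homogeneous} for $F$ if $F(u)$ and $F(v)$ agree below $\min(u\cup v)$ for all $u,v\subseteq H$ of equal size in the domain.

For $1\leq r<\omega$, an inaccessible $\kappa$ is \emph{$r$-ineffable} if every regressive function on $[\kappa]^r$ has a stationary homogeneous set. It is \emph{$\infty$-ineffable}, or \emph{ineffably Ramsey}, if the same holds for regressive functions on all nonempty finite sets.
\end{definition}

These notions are due to Baumgartner \cite{BaumI,BaumII}. For finite $r\geq1$, being $r$-ineffable is equivalent to $\kappa\to(\text{stationary})^{r+1}_2$. We need the following standard consequence of the definition.

\begin{lemma}\label{lem:homog}
Let $\kappa$ be $r$-ineffable, where $1\leq r\leq\infty$, and let $\mu<\kappa$ be infinite. Let $\A$ be a structure on $\kappa$ in a language of size less than $\kappa$. There is a stationary set $H$ of ordinals of cofinality greater than $\mu$ such that, for finite $j\leq r$, any $u,v\in[H]^j$ have the same type in $\A$ over $\min(u\cup v)$.
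\end{lemma}

\begin{proof}
Add functions $f_\xi$, for $\xi<\mu$, such that $\{f_\xi(\alpha):\xi<\mu\}$ is a cofinal subset of $\alpha$ whenever $\alpha$ is a limit of cofinality at most $\mu$. List the formulas with parameters in order type $\kappa$. For a club of limit ordinals $\alpha$, the first $\alpha$ formulas are exactly those with parameters below $\alpha$. Let $F(u)$ be the set of indices below $\min u$ of formulas true of $u$. Intersect a stationary homogeneous set with the club. If $j<r<\infty$, extend $j$-tuples to $r$-tuples to compare their types. Finally, each $f_\xi$ takes the same value at any two remaining ordinals of cofinality at most $\mu$. So there is at most one such ordinal, and we discard it.
\end{proof}

We now introduce the configuration.

\begin{definition}
Let $I$ be a linear order and $c$ a function on $[I]^k$. A set $u\subseteq I$ is \emph{$c$-coherent} if
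$$
c(w\cup v)=c(w\cup v')
$$
whenever $0<j<k$, $v,v'\in[u]^j$, $w\in[I]^{k-j}$ and $w<v\cup v'$.
\end{definition}

Here $w$ need not lie in $u$, and $c$ need not be constant on $[u]^k$. For $k=1$ every set is coherent. For $k=2$, a pair $h<i$ is coherent when $c(g,h)=c(g,i)$ for all $g<h$.

\begin{definition}
Let $1\leq k\leq n$, and let $x_1,\ldots,x_n$ be finite blocks of variables of the same sort. A formula $\varphi(y;x_1,\ldots,x_n)$ has the \emph{$k$-th coherent order property}, $\COP_k$, if for all $m,N<\omega$ and all $c:[N]^k\to m$ there are $(b_t)_{t<m}$ and $(a_i)_{i<N}$ such that
\begin{equation}\label{eq:cop}
\models\varphi(b_t;a_u)\iff t\leq c(u\res k)
\end{equation}
for every $t$ and every $c$-coherent $u$ of size $n$. The theory $T$ has $\COP_k$ if some formula does. The \emph{coherence rank} $\crk(T)$ is the supremum of the $k$ for which $T$ has $\COP_k$, or $0$ if there are none.
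\end{definition}

By \cite{ACT}, a theory with $\mathrm{FOP}_k$ realizes \eqref{eq:cop} with $n=k$ for all $u$, coherent or not. Thus $\mathrm{FOP}_k$ implies $\COP_k$. Passing to a reduct clearly cannot raise the rank.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item $\crk(T)=0$ if and only if $T$ is stable, and $\COP_{k+1}$ implies $\COP_k$.
\item If $\varphi$ has $\COP_k$, then \eqref{eq:cop} can be realized for every $c:[I]^k\to\Lambda$, where $I$ and $\Lambda$ are arbitrary linear orders.
\end{enumerate}
\end{lemma}

\begin{proof}
A formula with the order property has $\COP_1$ with $n=1$. Conversely, applying $\COP_1$ to consecutive blocks of size $n$ with increasing colors gives arbitrarily large half graphs. Given $c:[N]^k\to m$, put $c^+(u)=c(u\res k)$ for $u\in[N]^{k+1}$. Every $c$-coherent set is $c^+$-coherent, so witnesses for $c^+$ are witnesses for $c$. This proves (1). Coherence survives restriction of $I$, so (2) follows by compactness.
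\end{proof}

We also use Shelah's passage from binary trees to half graphs.

\begin{fact}[{\cite{ShelahClassification}; see \cite[Lemma 6.7.9]{Hodges}}]\label{fact:tree}
Let $Q$ be a set of functions from a set $D$ to $2$. Suppose that for every $p<\omega$ there are $(b_\eta)_{\eta\in2^{<p}}$ in $D$ and $(q_\nu)_{\nu\in2^p}$ in $Q$ with $q_\nu(b_{\nu\res i})=\nu(i)$ for all $i<p$. Then for every $m$ there are $(b_t)_{t<m}$ in $D$ and $(q_s)_{s<m}$ in $Q$ with $q_s(b_t)=1\iff t\leq s$.
\end{fact}

\section{Extraction in ZFC}

The goal of this section is the next theorem. The same lemmas will give the positive half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:zfc}
Suppose $\crk(T)\leq r<\omega$, and let $\lambda\geq|B|$ be infinite with $\lambda^{|T|+|\gamma|}=\lambda$. Then $\beth_r(\lambda)^+\to(\lambda^++r)_{T,\gamma,B}$.
\end{theorem}

We start with pure combinatorics. Fix $m\geq1$. A \emph{coloring} of arity $n$ is a pair $(X,d)$, where $X$ is a nonempty set of ordinals with no largest element and $d:[X]^n\to m+1$. We regard it as a first-order structure with the order and one relation for each color.

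\begin{definition}
Let $(X,d)$ have arity $n$, and let $1\leq j\leq n$. A \emph{$j$-position} of length $l$ is a pair $(c,\bar x)$ with $c:[l]^j\to m$ and $\bar x=(x_0,\ldots,x_{l-1})\in[X]^l$. It is \emph{correct} if $d(x_u)=c(u\res j)$ for every $c$-coherent $u\in[l]^n$.

The position is \emph{$0$-extendible} if it is correct. It is \emph{$(p+1)$-extendible} if it is correct and, for every extension $c'$ of $c$ to $[l+1]^j$, there are unboundedly many $x\in X$ for which $(c',\bar xx)$ is $p$-extendible. The coloring is \emph{$j$-universal} if the empty $j$-position is $p$-extendible for all $p$.
\end{definition}

Informally, an opponent reveals a $j$-ary coloring one vertex at a time, and we must copy it into $X$ on its coherent sets.

\begin{definition}
Let $\X=(X,<,\ldots)$ be a structure on a set of ordinals. A nonempty $Y\subseteq X$ with no largest element is a \emph{branch} of $\X$ if:
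\begin{enumerate}
\item[(B1)] any $y<y'$ in $Y$ have the same type over $Y\cap y$;
\item[(B2)] for $y\in Y$, each formula over $Y\cap y$ that holds of $y$ defines an unbounded subset of $X$.
\end{enumerate}
If $Y$ is a branch of a coloring $(X,d)$ of arity $n+1$, put $d'(u)=d(u\cup\{y\})$ for $u\in[Y]^n$ and any $y\in Y$ above $u$. We say that $(Y,d')$ is \emph{derived} from $(X,d)$.
\end{definition}

A branch may be bounded in $X$. A nonempty subset of a branch is again a branch, provided it has no largest element.

\begin{lemma}\label{lem:lift}
If $(Y,d')$ is derived from $(X,d)$ and is $j$-universal, then $(X,d)$ is $(j+1)$-universal.
\end{lemma}

\begin{proof}
Let $d'$ have arity $n$. For each $l,p<\omega$ and $c:[l]^j\to m$ we define a formula $V_{c,p}(x_0,\ldots,x_{l-1};y)$ of the structure $(X,d)$. The formula $V_{c,0}$ says that $x_0<\cdots<x_{l-1}<y$ and that $d(x_u\cup\{y\})=c(u\res j)$ for all $c$-coherent $u\in[l]^n$. Then put
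$$
V_{c,p+1}(\bar x;y)\ :=\ V_{c,0}(\bar x;y)\wedge\bigwedge_{c'}\forall z_0\,\exists z>z_0\ V_{c',p}(\bar xy;z),
$$
where $c'$ ranges over the finitely many extensions of $c$ to $[l+1]^j$.

We first show by induction on $p$:
\begin{equation}\label{eq:viable}
\text{if $(c,\bar x)$ is $p$-extendible in $(Y,d')$ and $\bar x<y\in Y$, then $V_{c,p}(\bar x;y)$.}
\end{equation}
For $p=0$ this is the definition of $d'$. Suppose $(c,\bar x)$ is $(p+1)$-extendible, and fix $c'$. Choose $y'\in Y$ such that $(c',\bar xy')$ is $p$-extendible. By induction, $V_{c',p}(\bar xy';z)$ holds for all $z\in Y$ above $y'$. By (B2), it holds for unboundedly many $z\in X$. By (B1), $y$ and $y'$ have the same type over $\bar x$. So $V_{c',p}(\bar xy;z)$ also holds for unboundedly many $z$, which proves \eqref{eq:viable}.

Now fix $N$. Given $c:[l]^{j+1}\to m$ and $i<l$, let
$$
P_i=\{h<i: c(w\cup\{h\})=c(w\cup\{i\})\text{ for all }w\in[h]^j\},
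$$
and define $c_i(w)=c(w\cup\{i\})$ for $w\in[P_i]^j$. If $h\in P_i$, then $c(w\cup\{h\})=c(w\cup\{i\})$ for all $w\in[h]^j$, and therefore
\begin{equation}\label{eq:tree}
P_h=P_i\cap h\qquad\text{and}\qquad c_h\subseteq c_i.
\end{equation}
So $P_i$ is the set of predecessors of $i$ in a tree with root $0$. We identify $P_i$ with its order type when using $c_i$ as a subscript. Call a $(j+1)$-position $(c,\bar x)$ in $(X,d)$ of length $l\leq N$ \emph{safe} if
$$
V_{c_i,\,N-|P_i|}(x_{P_i};x_i)\qquad\text{for all }i<l.
$$

A safe position is correct. Indeed, let $u\cup\{i\}$ be $c$-coherent, with $|u|=n$ and $u<\{i\}$. Coherence for the pairs $\{h\},\{i\}$ gives $u\subseteq P_i$. Coherence for pairs $v\cup\{i\},v'\cup\{i\}$ shows that $u$ is $c_i$-coherent. Hence
$$
d(x_u\cup\{x_i\})=c_i(u\res j)=c\bigl((u\cup\{i\})\res(j+1)\bigr),
$$
where the last equality holds because the $(j+1)$-st element of $u\cup\{i\}$ is $i$ or lies in $P_i$.

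Next let $(c,\bar x)$ be safe of length $l<N$, and extend $c$ arbitrarily to $[l+1]^{j+1}$. We show that unboundedly many choices of $x_l$ keep the position safe. If $l=0$, use \eqref{eq:viable} for the empty position, together with (B2). If $l>0$, let $h=\max P_l$. By \eqref{eq:tree}, $P_l=P_h\cup\{h\}$ and $c_l$ extends $c_h$. We know that $V_{c_h,N-|P_h|}(x_{P_h};x_h)$ holds, and $N-|P_h|\geq1$. Its conjunct for $c_l$ gives unboundedly many $z$ with $V_{c_l,N-|P_l|}(x_{P_l};z)$, as required.

By downward induction on $l$, every safe position of length $l$ is $(N-l)$-extendible. The empty position is safe, and $N$ was arbitrary.
\end{proof}

We translate this back to $T$. For $\varphi(y;x_1,\ldots,x_n)$ and $\bar b=(b_t)_{t<m}$, let $\col_{\varphi,\bar b}(\bar e)$ be the $s<m$ such that $\{t:{}\models\varphi(b_t;\bar e)\}=\{0,\ldots,s\}$. If there is no such $s$, let it be $m$. Infinite blocks cause no difficulty, since $\varphi$ uses only finitely many of their coordinates.

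\begin{corollary}\label{cor:forbid}
Suppose $\crk(T)\leq r<n$, and let $\varphi(y;x_1,\ldots,x_n)$ be a formula. There is $m=m(\varphi)$ such that no $\bar b=(b_t)_{t<m}$, colorings $(X_j,d_j)_{j\leq r}$ and sequence $(a_\alpha)_{\alpha\in X_0}$ satisfy all of the following:
\begin{enumerate}
\item $d_0(u)=\col_{\varphi,\bar b}(a_u)$ for $u\in[X_0]^n$;
\item $(X_j,d_j)$ is derived from $(X_{j-1},d_{j-1})$ for $1\leq j\leq r$;
\item $d_0(u)=g(\min u)$ for all $u\in[X_r]^n$, where $g:X_r\to m$ takes each value unboundedly often.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $m$, $N$ and $c:[N]^{r+1}\to m$ witnessing that $\varphi$ does not have $\COP_{r+1}$, and suppose (1)--(3) hold. Then $d_r(u)=g(\min u)$ for $u\in[X_r]^{n-r}$. So $(X_r,d_r)$ is $1$-universal: answer the color $s$ with any late $x$ such that $g(x)=s$. Applying Lemma~\ref{lem:lift} $r$ times shows that $(X_0,d_0)$ is $(r+1)$-universal. Hence there is a correct position $(c,\bar x)$ of length $N$. The tuples $b_t$ and $a_{x_i}$ realize \eqref{eq:cop} for $c$, a contradiction.
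\end{proof}

The next lemma obtains indiscernibles from the absence of the configuration in (3). Its setting is a sequence $(a_\alpha)_{\alpha<\theta}$ of $\gamma$-tuples and a set $B$, where
\begin{equation}\label{eq:theta}
\mu=|T|+|\gamma|,\qquad \theta>|B|\text{ is regular},\qquad \nu^\mu<\theta\text{ for all }\nu<\theta.
\end{equation}
Put $A_\alpha=Ba_{<\alpha}$ and $A=\bigcup_{\alpha<\theta}A_\alpha$. Call $Y\subseteq\theta$ \emph{$j$-good} if $a_u\equiv_{A_{\min(u\cup v)}}a_v$ for all $u,v\in[Y]^j$. Every set is $0$-good. An unbounded set is good over $B$ if it is $j$-good for all large $j$.

An \emph{$m$-ladder} for $\varphi(y;x_1,\ldots,x_n)$ in $H\subseteq\theta$ consists of tuples $\bar b=(b_t)_{t<m}$ from $A$, an unbounded $Z\subseteq H$, and a map $g:Z\to m$ taking each value unboundedly often, such that $\col_{\varphi,\bar b}(a_u)=g(\min u)$ for all $u\in[Z]^n$.

\begin{lemma}\label{lem:press}
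Assume \eqref{eq:theta}. Let $H$ be an $r$-good stationary set of ordinals of cofinality greater than $\mu$. Suppose that for every $\varphi(y;x_1,\ldots,x_n)$ with $n>r$ there is an $m$ such that $\varphi$ has no $m$-ladder in $H$. Then some stationary $S\subseteq H$ is good over $B$.
\end{lemma}

\begin{proof}
Let $n>r$, and let $Y\subseteq H$ be unbounded and $(n-1)$-good. We first split the part of $Y$ on a club into $n$-good pieces.

For $\alpha\in Y$ let $q_\alpha=\tp(a_\alpha a_v/A_\alpha)$, where $v\in[Y]^{n-1}$ lies above $\alpha$. This does not depend on $v$. Call a finite set $\pi$ of formulas over $A$ \emph{frequent} if $\pi\subseteq q_\alpha$ for unboundedly many $\alpha\in Y$. There are fewer than $\theta$ finite sets of formulas over each $A_\xi$. So there is a club $C_Y$ such that every finite subset of $q_\alpha$ is frequent when $\alpha\in Y\cap C_Y$.

Fix $\varphi(y;x_1,\ldots,x_n)$. For a finite set $\pi$ of instances of $\varphi$ and $\neg\varphi$ over $A$, declare $R(\pi)\geq0$ if $\pi$ is frequent. Declare $R(\pi)\geq p+1$ if, for some $b$ from $A$, both $\pi\cup\{\varphi(b;\bar x)\}$ and $\pi\cup\{\neg\varphi(b;\bar x)\}$ have rank at least $p$.

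We claim that $R(\varnothing)$ is finite. Let $Q$ be the set of complete $\varphi$-types over $A$ whose finite subsets are all frequent. Every frequent $\pi$ extends to a member of $Q$, by taking a limit of the $q_\alpha$ along a uniform ultrafilter. If $R(\varnothing)$ were infinite, Fact~\ref{fact:tree} would give, for every $m$, tuples $\bar b$ such that each set
$$
\pi_s=\{\varphi(b_t;\bar x):t\leq s\}\cup\{\neg\varphi(b_t;\bar x):s<t<m\}\qquad(s<m)
$$
is frequent. Putting $g(\alpha)=s$ whenever $\pi_s\subseteq q_\alpha$ would then define an $m$-ladder in $H$. This proves the claim, and so all the ranks are finite.

For $\alpha\in Y\cap C_Y$ and each $\varphi$, choose a finite set $\pi_\varphi\subseteq q_\alpha$ of instances of $\varphi$ and $\neg\varphi$ with least possible rank. Call $z_Y(\alpha)=(\pi_\varphi)_\varphi$ the \emph{code} of $\alpha$. It involves at most $\mu$ parameters, all in $A_\alpha$. If $\alpha<\beta$ have the same code, then $q_\alpha\subseteq q_\beta$. Otherwise they disagree about some $\varphi(b;\bar x)$ with $b$ from $A_\alpha$. By minimality, both extensions of $\pi_\varphi$ deciding this formula would have rank at least $R(\pi_\varphi)$, which is impossible. Thus every fiber of $z_Y$ is $n$-good.

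We now iterate along finite sequences $\sigma$ of codes, starting with $Y_\varnothing=H$. The set $Y_\sigma$ will be $(r+|\sigma|)$-good. If it is unbounded, apply the construction with $n=r+|\sigma|+1$, and put $C_\sigma=C_{Y_\sigma}$ and $Y_{\sigma\concat z}=z_{Y_\sigma}^{-1}(z)$. If it is bounded, let $C_\sigma$ be a club disjoint from it and let every $Y_{\sigma\concat z}$ be empty. By \eqref{eq:theta}, there are fewer than $\theta$ countable sequences of codes over each $A_\xi$. Hence there is a club $C$ such that $\alpha\in C_\sigma$ whenever $\xi<\alpha\in C$ and $\sigma$ is over $A_\xi$.

Let $\alpha\in H\cap C$. Since $\cf(\alpha)>\mu$, every countable sequence of codes over $A_\alpha$ is over some $A_\xi$ with $\xi<\alpha$. So if $\alpha\in Y_\sigma$ and $\sigma$ is over $A_\alpha$, then $\alpha\in C_\sigma$, and $\alpha\in Y_{\sigma\concat z}$ for some code $z$ over $A_\alpha$. By recursion we get an $\omega$-sequence $\tau_\alpha$ of codes, over some $A_{\xi(\alpha)}$ with $\xi(\alpha)<\alpha$, such that $\alpha\in Y_{\tau_\alpha\res i}$ for all $i$. Fodor's lemma makes $\xi(\alpha)$ constant on a stationary set. Counting then makes $\tau_\alpha$ constant on a stationary subset $S$. This $S$ is $(r+i)$-good for all $i$.
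\end{proof}

It remains to find branches. For a sequence $(a_\alpha)$, a set $X$ of indices and a parameter set $D$, let $\X(X,D)$ be the structure $(X,<)$ with a relation $\{(\alpha_1,\ldots,\alpha_n):{}\models\psi(a_{\alpha_1},\ldots,a_{\alpha_n})\}$ for each formula $\psi$ over $D$. A \emph{tower} over $B$ consists of index sets $X_0\supseteq\cdots\supseteq X_r$ and tuples $e_1,\ldots,e_r$ such that, with $B_j=Be_1\cdots e_j$, the following hold for $1\leq j\leq r$:
\begin{enumerate}
\item[(T1)] $X_j$ is a branch of $\X(X_{j-1},B_{j-1})$;
\item[(T2)] for $\alpha\in X_j$, the tuples $e_j$ and $a_\alpha$ have the same type over $B_{j-1}a_{X_j\cap\alpha}$.
\end{enumerate}

\begin{lemma}\label{lem:tower}
Suppose $\crk(T)\leq r$, and consider a tower in which $X_r$ has order type $\theta$ satisfying \eqref{eq:theta}. Then $(a_\alpha)_{\alpha\in S}\concat(e_r,\ldots,e_1)$ is $B$-indiscernible for some unbounded $S\subseteq X_r$.
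\end{lemma}

\begin{proof}
Let $v\in[X_r]^r$. Using (T2), replace the last block of $a_v$ by $e_1$, then the previous block by $e_2$, and so on. This gives
\begin{equation}\label{eq:limit}
a_v\equiv_{Ba_{X_r\cap\min v}}e_r\cdots e_1.
\end{equation}
Reindex $(a_\alpha)_{\alpha\in X_r}$ by $\theta$. By \eqref{eq:limit}, the whole index set is $r$-good.

Let $n>r$, and suppose that $(\bar b,Z,g)$ is an $m(\varphi)$-ladder for $\varphi(y;x_1,\ldots,x_n)$ in this subsequence. In the original indexing, choose $\delta\in X_r$ such that $\bar b$ lies in $Ba_{X_r\cap\delta}$. Put $X'_j=X_j\setminus(\delta+1)$ for $j<r$, and $X'_r=Z\setminus(\delta+1)$. For $u\in[X'_j]^{n-j}$ let $d_j(u)=\col_{\varphi,\bar b}(a_ue_j\cdots e_1)$. For $j<r$, the coloring $(X'_j,d_j)$ is definable in $\X(X_j,B_j)$ with parameters from $X_r\cap(\delta+1)$. These parameters lie in $X_{j+1}$ below $X'_{j+1}$. So $X'_{j+1}$ is a branch of $(X'_j,d_j)$ by (T1), and the derived coloring is $d_{j+1}$ by (T2). This contradicts Corollary~\ref{cor:forbid}.

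Lemma~\ref{lem:press}, applied to the ordinals of cofinality $\mu^+$ in $\theta$, now gives an unbounded $S\subseteq X_r$ indexing a $B$-indiscernible sequence. By \eqref{eq:limit}, $e_r\cdots e_1$ has the same type over $B$ and any finite part of this sequence as any $r$ later terms. So the extended sequence is also indiscernible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zfc}]
Consider a structure on $(2^\nu)^+$ in a language of size at most $\nu$, where $\nu$ is infinite. For each $\xi<(2^\nu)^+$, there are at most $2^\nu$ complete $1$-types over subsets of $\xi$ of size at most $\nu$. By taking a closure point, we find $z$ of cofinality $\nu^+$ with the following property. For every $\xi<z$, each of these types is either realized only below $z$, or is realized both unboundedly often and in the interval $(\xi,z)$. If $D\subseteq z$ and $|D|\leq\nu$, then $\tp(z/D)$ is of the second kind. We can therefore choose increasing $y_i<z$, for $i<\nu^+$, with $y_i$ realizing $\tp(z/y_{<i})$. These form a branch of order type $\nu^+$.

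Start with $X_0=\beth_r(\lambda)^+$. For $j=1,\ldots,r$, apply this construction to $\X(X_{j-1},B_{j-1})$ with $\nu=\beth_{r-j}(\lambda)$. It gives a branch $X_j$ and a point $z_j\in X_{j-1}$ above it. Put $e_j=a_{z_j}$. The result is a tower in which $X_r$ has order type $\lambda^+$ and lies below $z_r<\cdots<z_1$. Apply Lemma~\ref{lem:tower}.
\end{proof}

\section{Extraction from large cardinals}

Weak compactness provides towers without any loss of length.

\begin{theorem}\label{thm:weak}
If $\crk(T)<\infty$ and $\kappa>|T|+|B|+|\gamma|$ is weakly compact, then $\kappa\to(\kappa)_{T,\gamma,B}$.
\end{theorem}

\begin{proof}
By the tree property, every structure on $\kappa$ in a language of size less than $\kappa$ has an unbounded subset satisfying (B1); see the case $r=1$ in the proof of \cite[Theorem 3.1]{Watson}. Such a set automatically satisfies (B2). Starting with $X_0=\kappa$, let $X_j$ be an unbounded branch of $\X(X_{j-1},B_{j-1})$, for $1\leq j\leq\crk(T)$. Let $e_j$ realize the increasing union of the types $\tp(a_\alpha/B_{j-1}a_{X_j\cap\alpha})$, for $\alpha\in X_j$. Now apply Lemma~\ref{lem:tower}.
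\end{proof}

To reach the exact level of ineffability, we may use Lemma~\ref{lem:homog} only once. We therefore make the branches definable in advance, below actual points of $\kappa$.

\begin{lemma}\label{lem:suff}
If $\kappa>|T|+|B|+|\gamma|$ is $\crk(T)$-ineffable, then $\kappa\Rightarrow(\stat)_{T,\gamma,B}$.
\end{lemma}

\begin{proof}
Fix $(a_\alpha)_{\alpha<\kappa}$. Put $r=\crk(T)$, $\mu=|T|+|\gamma|$ and $\A_0=\X(\kappa,B)$. If $r=\infty$, apply Lemma~\ref{lem:homog} to $\A_0$. If $r=0$, Corollary~\ref{cor:forbid} directly excludes $m(\varphi)$-ladders, and Lemma~\ref{lem:press} applies to the ordinals of cofinality $\mu^+$.

Suppose $1\leq r<\infty$. For $1\leq j\leq r$, expand $\A_{j-1}$ to $\A_j$ by a relation $E_j(\alpha,\beta,v)$, where $|v|=j-1$. It holds when $\alpha<\beta<v$ and the tuples $(\alpha,v)$ and $(\beta,v)$ have the same type in $\A_{j-1}$ over the set $\alpha$. Let $H$ be given by Lemma~\ref{lem:homog} for $\A_r$. It is $r$-good. By Lemma~\ref{lem:press}, it suffices to refute the existence of an $m(\varphi)$-ladder $(\bar b,Z,g)$ in $H$ for a formula $\varphi(y;x_1,\ldots,x_n)$ with $n>r$.

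Choose $\delta$ with $\bar b$ in $Ba_{<\delta}$. Choose $Z_0\subseteq Z\setminus(\delta+1)$ of order type $\omega$ on which $g$ takes each value infinitely often. Since $H$ is stationary, there are $z_r<\cdots<z_1$ in $H$, above $Z_0$, that are limit points of $H$. Put $z_0=\kappa$ and
$$
X_0=\kappa\setminus(\delta+1),\qquad X_j=\{\alpha\in X_{j-1}:E_j(\alpha,z_j,\ldots,z_1)\}.
$$
For $u\in[X_j]^{n-j}$ let $d_j(u)=\col_{\varphi,\bar b}(a_ua_{z_j}\cdots a_{z_1})$. By induction and the choice of $H$,
$$
H\cap(\delta,z_j)\subseteq X_j\subseteq z_j.
$$
In particular $X_j$ is cofinal in $z_j$, and $z_j\in X_{j-1}$.

The coloring $(X_{j-1},d_{j-1})$ is definable in $\A_{j-1}$ from $z_{j-1},\ldots,z_1$ and ordinals at most $\delta$. This has two consequences for types in that coloring. First, by the definition of $E_j$, each $\alpha\in X_j$ has the same type as $z_j$ over $X_{j-1}\cap\alpha$. Second, by the choice of $H$, each $\beta\in H\cap[z_j,z_{j-1})$ has the same type as $z_j$ over $X_{j-1}\cap z_j$, and these $\beta$ are unbounded in $X_{j-1}$. The first statement gives (B1) for $X_j$, and the two together give (B2). The first also shows that the derived coloring is $d_j$.

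Finally, $Z_0\subseteq X_r$, so we may replace $X_r$ by $Z_0$. This contradicts Corollary~\ref{cor:forbid}.
\end{proof}

In the other direction, $\COP_k$ controls only coherent tuples, and an arbitrary stationary set might contain none. We use $\COP_1,\ldots,\COP_k$ together, so that each level forces the coherence needed by the next.

\begin{lemma}\label{lem:nec}
Suppose $T$ has $\COP_k$, $\kappa$ is inaccessible, and $F$ is regressive on $[\kappa]^k$. There are finite tuples $(a_\alpha)_{\alpha<\kappa}$ of a fixed length and a club $C$ such that every unbounded $S\subseteq C$ that is good over $\varnothing$ is homogeneous for $F$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of bounded subsets of $\kappa$, ordered by $s<t$ if $s\neq t$ and $\min(s\mathbin\triangle t)\in t$. Enumerate $\Lambda$ as $(t_\beta)_{\beta<\kappa}$, and $\kappa\times[\kappa]^{<\omega}$ without repetition as $(\xi_\nu,w_\nu)_{\nu<\kappa}$. Let $C$ be a club of limit ordinals $\alpha$ such that the first $\alpha$ pairs enumerate $\alpha\times[\alpha]^{<\omega}$, and every bounded subset of $\alpha$ is $t_\beta$ for some $\beta<\alpha$.

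For $1\leq j\leq k$ define $c_j:[\kappa]^j\to\Lambda$ by
$$
c_j(v)=\{\nu:\ |w_\nu|=k-j,\ w_\nu<v,\ \xi_\nu\in F(w_\nu\cup v)\}.
$$
This set is bounded, because the relevant $\xi_\nu$ and $w_\nu$ lie below $\min v$. By Lemma~\ref{lem:basic}, there are a formula $\varphi_j$ with $n_j\geq j$ blocks and tuples $(a^j_\alpha)_{\alpha<\kappa}$ and $(b^j_t)_{t\in\Lambda}$ realizing \eqref{eq:cop} for $c_j$. Let $a_\alpha$ be the concatenation of the tuples $a^j_\alpha b^j_{t_\alpha}$, for $1\leq j\leq k$.

Let $S\subseteq C$ be unbounded and good. We prove by induction on $j=1,\ldots,k$ that
\begin{equation}\label{eq:step}
F(w\cup v)\cap\alpha=F(w\cup v')\cap\alpha
\end{equation}
whenever $v,v'\in[S]^j$, $\alpha=\min(v\cup v')$ and $w\in[\alpha]^{k-j}$. The case $j=k$ is homogeneity. For $j<k$ the intersections with $\alpha$ are redundant, since $w$ is nonempty and $F$ is regressive.

Assume \eqref{eq:step} for all $i$ with $1\leq i<j$. Then $S$ is $c_j$-coherent. Indeed, let $v,v'\in[S]^i$ and let $w\in[\kappa]^{j-i}$ lie below both. The induction hypothesis gives $F(w'\cup w\cup v)=F(w'\cup w\cup v')$ for all $w'<w$ of size $k-j$. This says that $c_j(w\cup v)=c_j(w\cup v')$. It follows that
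$$
\models\varphi_j(b^j_t;a^j_u)\iff t\leq c_j(u\res j)\qquad(t\in\Lambda,\ u\in[S]^{n_j}).
$$

Now let $v,v'\in[S]^j$ and $\alpha=\min(v\cup v')$. Since $\alpha\in C$, it is enough to show that $c_j(v)\cap\alpha=c_j(v')\cap\alpha$. If not, we may assume that $c_j(v)<c_j(v')$, with first difference $\nu<\alpha$. Then $t=c_j(v')\cap(\nu+1)$ satisfies $c_j(v)<t\leq c_j(v')$. As $t$ is a bounded subset of $\alpha$, the tuple $b^j_t$ occurs in $a_{<\alpha}$. End-extend $v$ and $v'$ to $u,u'\in[S]^{n_j}$. The formula $\varphi_j(b^j_t;\bar x)$ separates $a^j_u$ from $a^j_{u'}$, contradicting the goodness of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:suff} gives (1)$\Rightarrow$(2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate.

Assume (3). If $\crk(T)=0$, there is nothing to prove. If $\crk(T)=k$ is finite and positive, let $F$ be regressive on $[\kappa]^k$. Take the sequence and club from Lemma~\ref{lem:nec}, repeating a coordinate to obtain $\omega$-tuples. A stationary good set meets the club in a stationary homogeneous set. If $\crk(T)=\infty$, let $F$ be regressive on all nonempty finite sets. Apply Lemma~\ref{lem:nec} to each $F\res[\kappa]^k$, concatenate the resulting tuples, and intersect the clubs. The same argument gives a stationary set that is homogeneous for all $k$ at once. This proves (1).

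Finally, suppose $T$ is NIP, and let $(a_\alpha)_{\alpha\in S}$ be indiscernible with $S$ stationary. For each formula $\psi(x_1,\ldots,x_n)$ with parameters, the truth value of $\psi(a_u)$ is constant for $u\in[S]^n$ with $\min u$ large enough. Otherwise it would alternate infinitely often along an indiscernible sequence of blocks $a_{u_0},a_{u_1},\ldots$ with $u_0<u_1<\cdots$. There are fewer than $\kappa$ formulas over each $a_{<\xi}$, so $S\cap C$ is good for some club $C$. Thus (4)$\Rightarrow$(3).
\end{proof}

\section{Computing the rank}

We finish by placing bounded $k$-splitting and some familiar theories in the hierarchy. Recall from \cite{Hanson} that $\tp(a_0;\ldots;a_{k-1}/A)$ \emph{$k$-splits} over $C\subseteq A$ if two tuples from $A$ have the same type over $C$ together with any $k-1$ of the $a_i$, but not over $Ca_0\cdots a_{k-1}$. A theory has \emph{bounded $k$-splitting} if there is a $\lambda$ such that every such type with finite blocks fails to $k$-split over some $C$ of size less than $\lambda$.

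\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item If $T$ has bounded $k$-splitting, then $\crk(T)\leq k-1$.
\item For $k\geq2$, the random $k$-uniform hypergraph has rank $k-1$.
\item An infinite-dimensional symplectic space over an algebraically closed field has rank $1$, and has unbounded $k$-splitting for every $k$.
\item The theory of real closed fields has rank $\infty$.
\end{enumerate}
\end{theorem}

So $(k-1)$-ineffability gives stationary indiscernible subsequences in Hanson's theories, and no weaker hypothesis gives stationary good sets for all of them. For real closed fields, an inaccessible $\kappa$ satisfies Theorem~\ref{thm:main}(4) exactly when it is ineffably Ramsey.

The upper bounds rest on a partial converse to Corollary~\ref{cor:forbid}, proved by a Baire category argument.

\begin{lemma}\label{lem:ladder}
Let $\varphi(y;x_1,\ldots,x_n)$ have $\COP_k$. For every linear order $\Lambda$, ordinal $\theta$ and map $g:\theta\to\Lambda$, there are $(b_t)_{t\in\Lambda}$ and a sequence $(a_\alpha)_{\alpha<\theta}$ that is $(k-1)$-end-homogeneous over them, such that
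$$
\models\varphi(b_t;a_u)\iff t\leq g(\min u)\qquad(t\in\Lambda,\ u\in[\theta]^n).
$$
\end{lemma}

\begin{proof}
Fix $m\geq1$. A \emph{$j$-node} is a pair $(l,h)$ with $l<\omega$ and $h:[l]^j\to m$, and nodes are ordered by extension. Consider a family $(s_x)_{x\in X}$ with $X\subseteq\omega$ and $s_x:[x]^j\to m$. It is \emph{dense above} a node $\sigma$ if every extension of $\sigma$ extends further to some $(x,s_x)$ with $x\in X$. It is \emph{$j$-dense} if it is dense above every $j$-node. If a family that is dense above $\sigma$ is split into finitely many pieces, then one piece is dense above some extension of $\sigma$.

Suppose $j\geq1$, the family is $j$-dense, and $f$ is a function on $[X]^{<\omega}$ with finite range. We claim that there are an infinite $Y\subseteq X$ and $W:[\omega]^j\to m$ such that:
\begin{enumerate}
\item[(i)] $s_y\subseteq W$ for all $y\in Y$;
\item[(ii)] for finite $w\subseteq Y$, the value $f'(w)=f(w\cup\{y\})$ is the same for all $y\in Y$ above $w$;
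\item[(iii)] the functions $s'_y(w)=W(w\cup\{y\})$ on $[y]^{j-1}$, for $y\in Y$, form a $(j-1)$-dense family.
\end{enumerate}
List the $(j-1)$-nodes as $(l_i,h_i)_{i<\omega}$. At stage $i$ we have $y_0<\cdots<y_{i-1}$ and a set $X_i\subseteq X$ above them whose family is dense above a node $\sigma_i$. Shrink $X_i$ and extend $\sigma_i$ so that $f(w\cup\{x\})$ does not depend on $x\in X_i$, for every $w\subseteq\{y_0,\ldots,y_{i-1}\}$. Pick $y_i\in X_i$ such that $y_i\geq l_i$ and $(y_i,s_{y_i})$ extends $\sigma_i$. Extend $(y_i,s_{y_i})$ to a node $\sigma_{i+1}$ of length $y_i+1$ that sends $w\cup\{y_i\}$ to $h_i(w)$ for all $w\in[l_i]^{j-1}$. Put $X_{i+1}=X_i\setminus(y_i+1)$. Then $Y=\{y_i:i<\omega\}$ and the union $W$ of the $\sigma_i$ prove the claim.

Now choose a $(k-1)$-dense family $(s_x)_{x<\omega}$ and define $c(w\cup\{x\})=s_x(w)$. Realize \eqref{eq:cop} for $c$ by $\bar b=(b_t)_{t<m}$ and $(a_i)_{i<\omega}$. Given a finite set $\Delta$ of formulas over $\bar b$, let $f(u)$ record which of them hold of $a_u$. Apply the claim $k-1$ times, passing to $s'$ and $f'$ each time. This yields functions $W_1,\ldots,W_{k-1}$ and a final set $Y$.

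For $1\leq i<k$, $v\in[Y]^i$ and any $w\in[\omega]^{k-i}$ below $v$, we have $c(w\cup v)=W_i(w)$. So $Y$ is $c$-coherent. The final $0$-dense family is a map $g':Y\to m$ taking each value infinitely often, and $c(v)=g'(\min v)$ for $v\in[Y]^k$. By (ii), the sequence $(a_y)_{y\in Y}$ is $(k-1)$-end-homogeneous for the formulas in $\Delta$. Every finite word in $m$ occurs along $g'$. Since $m$ and $\Delta$ were arbitrary, every finite part of the required configuration is realized, and compactness finishes the proof.
\end{proof}

Below we use the standard fact that, for each infinite $\lambda$, there is a linear order $\Lambda$ of size $\lambda^+$ with a subset $\Lambda_0$ of size $\lambda$ that meets every interval $(s,s']$ with $s<s'$. We may assume that $\Lambda$ has a least element, which lies in $\Lambda_0$.

At the first unstable level, the rank can be recognized by counting types. The condition below is a version, over a single tuple, of the coheir counts called directionality in \cite{KSexamples}.

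\begin{lemma}\label{lem:coheir}
We have $\crk(T)\leq1$ if and only if, for every model $M$, every $p\in S_n(M)$ and every finite tuple $e$, at most $|M|^{|T|}$ extensions of $p$ to $Me$ are finitely satisfiable in $M$.
\end{lemma}

\begin{proof}
Suppose $\varphi(y;x_1,\ldots,x_n)$ has $\COP_2$. Take an infinite $\lambda=\lambda^{|T|}$, and a map $g:\lambda+\omega\to\Lambda_0$ taking each value unboundedly often below $\lambda$. Apply Lemma~\ref{lem:ladder} to $g$ in a Skolemization of $T$. Let $M$ be the Skolem hull of $(b_t)_{t\in\Lambda_0}$ and $a_{<\lambda}$, and let $e=a_\lambda\cdots a_{\lambda+(n-2)}$. For $s\in\Lambda$, take an ultrafilter on $\lambda$ containing the final segments and all the sets $\{\alpha:t\leq g(\alpha)\leftrightarrow t\leq s\}$ with $t\in\Lambda_0$. Let $q_s$ be the limit of $\tp(a_\alpha/Me)$ along it. Each $q_s$ is finitely satisfiable in $M$, and extends $\tp(a_\lambda/M)$ by end-homogeneity. It contains $\varphi(b_t;x,e)$ exactly when $t\leq s$. So we obtain $\lambda^+>|M|^{|T|}$ distinct extensions.

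Conversely, suppose the bound fails. Then for some $\psi(y;x,z)$, the extensions $q$ define more than $|M|$ different sets $\{b\in M:\psi(b;x,e)\in q\}$. By the Erd\H{o}s--Makkai theorem \cite[Theorem C.2.1]{TZ}, such a family contains arbitrarily large half graphs. So for every $m$ there are $(b_t)_{t<m}$ in $M$ and global coheirs $(q_s)_{s<m}$ of $p$ with $\psi(b_t;x,e)\in q_s\iff t\leq s$. By invariance, the same holds for every $e'\equiv_Me$.

Given $c:[N]^2\to m$, write $h\prec i$ if $h<i$ and $\{h,i\}$ is coherent. This is a tree order with root $0$, by \eqref{eq:tree}. Working down from the leaves, we find for each $h$ a family $(a_i,e_i)_{i\succeq h}$ with $e_i\equiv_Me$ and
$$
\models\psi(b_t;a_i,e_{i'})\iff t\leq c(i,i')\qquad(h\preceq i\prec i').
$$
Choose $a_h\models p$ and $e_h=e$. For each immediate successor $i$ of $h$, realize $q_{c(h,i)}$ over $M$ and the family already built for $i$. Move that family by an automorphism over $M$ that sends the realization to $a_h$. This works because $c(h,i')=c(h,i)$ for all $i'\succeq i$. The family for $h=0$ shows that $\psi(y;x_1,z_2)$, with blocks $x_1z_1$ and $x_2z_2$, has $\COP_2$.
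\end{proof}

We need two more results from the literature.

\begin{fact}[{\cite[Lemmas 2.6 and 2.7]{Watson}}]\label{fact:watson}
Let $T$ have bounded $k$-splitting, let $\lambda=\lambda^{|T|}\geq2^{2^{|T|}}$, and let $|B|\leq\lambda$. A $\lambda^+$-sequence of $n$-tuples that is $(k-1)$-end-homogeneous over $B$ contains a $B$-indiscernible subsequence of length $\lambda^+$.
\end{fact}

\begin{fact}[{\cite{KSexamples}}]\label{fact:rcf}
If no cardinal $\leq\kappa$ is inaccessible, then $\kappa\not\to(\omega)_{\mathrm{RCF},\omega,\varnothing}$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(1) Suppose $T$ has $\COP_k$, and take $\lambda$ as in Fact~\ref{fact:watson}. Apply Lemma~\ref{lem:ladder} to an injection $g:\lambda^+\to\Lambda$, and let $B$ consist of the $b_t$ with $t\in\Lambda_0$. Any two increasing $n$-tuples with different first indices have different types over $B$. This contradicts Fact~\ref{fact:watson}.

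(2) The edge relation $R(y,x_1,\ldots,x_{k-1})$ has $\COP_{k-1}$. The theory is $k$-ary, so it has bounded $k$-splitting, and (1) applies.

(3) We use the two-sorted language with form $[\cdot,\cdot]$. The reduct $T^-$ without the form is $\omega$-stable. By quantifier elimination (due to Granger and corrected in \cite{ACT}), the type of a tuple is determined by the $T^-$-type of that tuple together with the values of the form on it.

Fix $M$, $p$ and $e$ as in Lemma~\ref{lem:coheir}. For a finite tuple $a$, let $\hat a$ list $a$ and the values of the form on $Ma$. Suppose $a\models p$ and $\tp(a/Me)$ is finitely satisfiable in $M$. Then so is the $T^-$-type of $\hat a$ over $M\hat e$, and by stability of $T^-$ this type is determined by $p$. The only remaining data are the finitely many values $[a_i,e_j]$. They have at most $|M|$ possible $T^-$-types over $M\hat a\hat e$. Hence $\crk(T)\leq1$. The formula $[x,y]=0$ has the order property, so $\crk(T)=1$.

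Now fix $k$ and an infinite $\lambda$. Take linearly independent vectors $a_i$ for $i<k$ and $b_\xi,b'_\xi$ for $\xi<\lambda$. Let the form vanish among the $a_i$ and on $A=\{b_\xi,b'_\xi:\xi<\lambda\}$. Let the values $[a_i,b_\xi]$ and $[a_i,b'_\xi]$ be algebraically independent apart from the relations $\sum_{i<k}[a_i,b_\xi]=0$. Any $C\subseteq A$ of size less than $\lambda$ omits some pair $b_\xi,b'_\xi$. These two vectors have the same type over $C$ together with any $k-1$ of the $a_i$, but the sum distinguishes them over all $k$. So $\tp(a_0;\ldots;a_{k-1}/A)$ $k$-splits over $C$.

(4) If the rank were $r<\infty$, Theorem~\ref{thm:zfc} would give $\beth_r(2^{\aleph_0})^+\to(\omega)_{\mathrm{RCF},\omega,\varnothing}$. This contradicts Fact~\ref{fact:rcf}.
\end{proof}

\end{document}
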